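# Flow Games with Public Arcs: The Nucleolus Is as Hard as Linear Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Xiao and Fang compute the nucleolus of simple flow games with public arcs by the ellipsoid method, and ask for a combinatorial algorithm when the core is empty. We show that any algorithm for this problem solves general linear programs. Every non-empty rational polytope is the second polytope in the nucleolus computation of an acyclic unit-capacity flow game of linear size, and the nucleolus corresponds to its leximin point. Moreover, the feasibility of an arbitrary linear program reduces in linear time to deciding whether one player receives $1/4$ or at most $1/8$. Thus even a constant-accuracy approximation of the nucleolus is as hard as exact linear programming, and is P-complete. The same hardness holds for permutation games and bipartite 2-matching games with bounded weights, although their cores are non-empty.

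## 1 Introduction

A cooperative game asks how a group should divide what it earns together. In the flow games of Kalai and Zemel [9], the players own the arcs of a network, and a coalition earns the flow that it can send from the source to the sink. The network may also contain public arcs, which every coalition can use [15]. The game is called simple when all capacities are one.

The nucleolus, due to Schmeidler [17], is the allocation that is lexicographically best for the least satisfied coalitions. The scheme of Maschler, Peleg and Shapley [13] finds it through a sequence of linear programs, the first of which gives the least core. For several classes of games, general linear programming can be avoided. Examples are assignment games [18], permutation games with a cyclic optimal permutation [19] and convex games [12].

Deng et al. [4] compute the nucleolus of simple flow games without public arcs, and prove NP-hardness for general capacities. Potters et al. [14] give a combinatorial algorithm that allows public arcs but needs a non-empty core. Lu, Xiao and Fang [11] recently removed this assumption by using the ellipsoid method. They also describe the least core by vertex potentials, and ask for a combinatorial algorithm in the empty-core case. For $b$-matching games, computing the nucleolus is NP-hard on bipartite graphs with $b\equiv3$ [10], and the case $b\le2$ is studied in [7,10].

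Our main result is that the network structure of the least core disappears one step later. The second polytope of the scheme can be any rational polytope, and the nucleolus can be its leximin point. The network needed has linear size, is acyclic, and has no path with more than ten arcs. We then amplify the construction so that one payoff, known to within an error below $1/16$, decides an arbitrary linear program.

The word "combinatorial" has no formal definition, so we do not claim that the algorithm requested in [11] cannot exist. We prove that it would be an algorithm for linear programming with the same running time, up to a constant factor in the input size. In particular, an almost-linear-time algorithm, as is known for maximum flow [1], would give one for linear programming. We also obtain a conditional quadratic lower bound, and extend the reduction to two further classes of games.

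The closest earlier results concern other problems. Itai [8] reduced linear programming to two-commodity flow. Ding, Kyng and Zhang [5] made that reduction nearly linear for polynomially bounded programs solved to high accuracy. De Loera and Onn [3] proved that three-way transportation polytopes are universal. The binary expansion in Lemma 4 is the standard first step of such reductions. Our reduction needs no bound on the solutions and tolerates constant error. We know of no earlier reduction of this kind to the nucleolus of a combinatorial game.

Section 2 gives the definitions and our method. Section 3 turns linear programs into constraints on the cycles of a digraph. Section 4 treats flow games, Section 5 treats permutation and 2-matching games, and Section 6 concludes.

## 2 Preliminaries

### 2.1 Cooperative games and solution concepts

A *game* $(N,v)$ has a finite player set $N$ and a function $v:2^N\to\mathbb R$ with $v(\emptyset)=0$. An *allocation* is a vector $x\in\mathbb R^N$ with $x(N)=v(N)$. The *excess* of $S\subseteq N$ is $e(x,S)=x(S)-v(S)$. The *core* consists of the allocations with no negative excess.

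The *least core* $P_1(\epsilon_1)$ consists of the allocations that maximize the minimum excess over $S\subsetneq N$. A coalition is *fixed* if its excess is constant on $P_1(\epsilon_1)$. The polytope $P_2(\epsilon_2)$ consists of the least core allocations that maximize the minimum excess over the coalitions that are not fixed.

The *nucleolus* $\eta$ is the unique allocation that lexicographically maximizes the vector of excesses sorted in non-decreasing order. Constant entries do not affect lexicographic comparisons, so we may include $\emptyset$ and $N$ in this vector. In all our games $\eta$ is individually rational, so restricting to imputations would change nothing. Similarly, the *leximin point* of a polytope lexicographically maximizes its coordinates sorted in non-decreasing order.

We use the following standard observation.

**Lemma 1.** *Let $x$ be an allocation and $\lambda\in\mathbb R$. Suppose that $e(\eta,S)=e(x,S)$ whenever $e(x,S)<\lambda$. Then $e(\eta,S)\ge\lambda$ whenever $e(x,S)\ge\lambda$.*

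*Proof.* Otherwise the multiset of excesses below $\lambda$ at $\eta$ strictly contains the one at $x$. Then $x$ is lexicographically better than $\eta$. ∎

### 2.2 Our method for the nucleolus

A *ternary system* $\Sigma$ has variables $y_0,\dots,y_n$ and equations
$$y_i+y_j+y_l=a,\qquad a\in\{0,1\},$$
where indices may repeat. We require it to contain $y_0+y_0+y_0=0$. Let $Q=Q(\Sigma)$ be its set of solutions in $[-1,1]^{n+1}$.

If $Q\ne\emptyset$, its *center* $y^*$ is the point that lexicographically minimizes the numbers $|y_i|$ sorted in non-increasing order. This is the strict Chebyshev solution of Rice [16]. It exists by compactness, and the next lemma shows that it is unique.

**Lemma 2.** *Let $y\in Q\setminus\{y^*\}$ and $I=\{i\mid y_i\ne y_i^*\}$. Then $\max_{i\in I}|y_i|>\max_{i\in I}|y_i^*|$.*

*Proof.* Suppose not, and let $\mu=\max_{i\in I}|y_i^*|$. The midpoint of $y$ and $y^*$ has absolute values below $\mu$ on $I$, and agrees with $y^*$ elsewhere. It is therefore better than $y^*$. ∎

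The next lemma gives conditions under which the nucleolus encodes the center. Let $\hat e$ be an increasing affine function of the excess, and let $\mathcal B$ be a family of coalitions. Define
$$Z=\{x\text{ an allocation}\mid \hat e(x,S)=0\text{ for }S\in\mathcal B,\ \ \hat e(x,S)\ge1\text{ for }S\notin\mathcal B\}.$$

**Lemma 3.** *Suppose that $Z\neq\emptyset$ and that*

*(a) every allocation with $\hat e\ge0$ on $\mathcal B$ has $\hat e=0$ on $\mathcal B$.*

*Then $\eta\in Z$. Suppose further that a map $y:Z\to Q$ satisfies the following conditions.*

*(b) For each $i\ge1$ there are coalitions $S_i^\pm$ with $\hat e(x,S_i^\pm)=2\pm y_i(x)$ for all $x\in Z$.*

*(c) There is $x^*\in Z$ with $y(x^*)=y^*$ such that, whenever $\hat e(x^*,S)<2$, the function $\hat e(\cdot,S)$ on $Z$ is constant or has the form $2\pm y_i(\cdot)$.*

*Then $y(\eta)=y^*$.*

*Proof.* Compare $\eta$ with any point of $Z$. Lemma 1 at level $\hat e=0$ shows that $\hat e(\eta,S)\ge0$ for all $S$. By (a), equality holds on $\mathcal B$. Lemma 1 at level $1$ now gives $\eta\in Z$.

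Suppose that $y(\eta)\ne y^*$. Let $I$ be the set of coordinates where they differ, and let $\mu=\max_{i\in I}|y_i^*|$. Consider $S$ with $\hat e(x^*,S)<2-\mu$. By (c), $\hat e(\cdot,S)$ is constant on $Z$, or it equals $2\pm y_i(\cdot)$ with $|y_i^*|>\mu$ and hence $i\notin I$. In both cases it takes the same value at $\eta$ and $x^*$.

For $i\in I$ we have $\hat e(x^*,S_i^\pm)\ge2-\mu$. So Lemma 1 gives $2\pm y_i(\eta)\ge2-\mu$ for both signs. This contradicts Lemma 2. ∎

### 2.3 Three classes of games

A *simple flow game* is given by a digraph with unit capacities, a source $s$, a sink $t$, and a set $N$ of *private* arcs that meets every $s$-$t$ path. The other arcs are *public*. The value $v(S)$ is the maximum flow value using $S$ and the public arcs.

A *permutation game* [20] is given by weights $w(p,p')$ on ordered pairs of players. The value $v(S)$ is the maximum of $\sum_{p\in S}w(p,\pi(p))$ over the permutations $\pi$ of $S$. The input lists the non-zero weights.

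In a *2-matching game*, the players are the vertices of an edge-weighted graph. The value $v(S)$ is the maximum weight of a set of edges inside $S$ with all degrees at most two.

## 3 From linear programs to cycle constraints

Throughout, $R=\{z\ge0\mid Az=b\}$ with $A$ and $b$ integral. Its *size* $\kappa$ is the number of rows and columns plus the total bit length of the non-zero entries. Running times refer to the word RAM. All our constructions replace each bit, variable or equation by a fixed gadget, and add a chain of length $O(\kappa)$. They therefore run in $O(\kappa)$ time, and can also be carried out in logarithmic space.

### 3.1 Ternary systems

**Lemma 4.** *From $A$ and $b$ one can construct ternary systems $\Sigma_1,\Sigma_2$ with $O(\kappa)$ variables and equations such that:*

*(i) $Q(\Sigma_1)\neq\emptyset$. At its center, a designated variable $\omega$ equals $1$ if $R=\emptyset$, and is at most $-1/2$ otherwise.*

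*(ii) If $R$ is non-empty and bounded, there is an affine bijection from $Q(\Sigma_2)$ to $R$ that maps the center to the leximin point.*

*Proof.* Start from $Az-\tau b=0$ with a new variable $\tau$. Build each product of a coefficient and a variable by doubling and adding along the binary digits. Then sum each row one term at a time. This gives a homogeneous system with at most three terms $\pm y$ per equation, whose auxiliary variables are linear functions of $(z,\tau)$. Let $\nu=O(\kappa)$ be its total number of variables and equations, and put $L=3\nu+2$.

Let $K$ be the pointed cone of solutions with $z\ge0$ and $\tau\ge0$. Every row of the system has $\ell_1$-norm at most $3$. By Cramer's rule, each extreme ray of $K$ has an integral generator with entries at most $3^\nu$ in absolute value.

Add variables $\xi_0,\dots,\xi_L,\xi',\omega$ and the equations
$$\xi_{r+1}=2\xi_r\quad(0\le r<L),\qquad \tau=\xi_0+\xi',\qquad \omega+2\xi_L=1.$$
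For each $y$ among $z_j,\tau,\xi_0,\xi'$, add a variable $y^\circ$ with $y+y^\circ=1$. The bound $y^\circ\le1$ then enforces $y\ge0$. This is $\Sigma_1$. The system $\Sigma_2$ has the further equations $\xi_L=1$ and $\xi'=0$.

To make both systems ternary, pad short equations with $y_0$, and replace each term $-y$ by a copy $\bar y$ with $y+\bar y+y_0=0$. No variable $y^\circ$ needs such a copy.

(i) Setting $\omega$ and all $y^\circ$ to $1$ and everything else to $0$ gives a point of $Q(\Sigma_1)$. If $R=\emptyset$, then $\tau=0$ on $K$. Hence $\xi_0=0$ and $\omega=1$ throughout $Q(\Sigma_1)$.

Suppose that $R\ne\emptyset$. Adding at most $\nu$ generators gives $g\in K$ with entries at most $6^\nu$ in absolute value, such that $\tau\ge1$ and $z_j\geq 1$ for every $z_j$ that is not identically zero on $K$. Put $\rho=\frac34 2^{-L}$. Extend $2\rho g$ to a solution $\hat y$ by setting $\xi_0=\rho$. Then $\xi'\ge\rho$, $\xi_L=3/4$ and $\omega=-1/2$.

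At $\hat y$, all coordinates other than the $y^\circ$ have absolute value at most $3/4$. Each $y^\circ$ is either identically $1$ on $Q(\Sigma_1)$ or lies in $[0,1-\rho]$. So $\hat y\in Q(\Sigma_1)$, and every non-constant coordinate has absolute value at most $1-\rho$ at $\hat y$. By Lemma 2, the center satisfies $\xi_0^\circ\le1-\rho$. Thus it has $\xi_0\ge\rho$ and $\omega\le-1/2$.

(ii) The equations force $\tau=2^{-L}$. Since $R$ is non-empty and bounded, every generator has $\tau\ge1$. So all entries on the slice $\tau=2^{-L}$ of $K$ are at most $3^\nu2^{-L}<1/2$ in absolute value. Consequently $2^Lz$ defines an affine bijection from $Q(\Sigma_2)$ to $R$.

The coordinates $z_j^\circ=1-z_j$ exceed $1/2$. Every other non-constant coordinate has absolute value below $1/2$. Hence the center lexicographically minimizes the $z_j^\circ$ sorted in non-increasing order, and so corresponds to the leximin point. ∎

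### 3.2 Signed digraphs

A *signed digraph* $H=(U,J)$ is a loopless digraph in which each arc $h$ has a sign and a constant $c(h)\in\{0,1\}$. For $\delta\in\mathbb R^U$, the *length* of $h=(u,u')$ is
$$\ell_\delta(h)=\begin{cases}c(h)+\delta_u&\text{if $h$ is positive},\\ c(h)-\delta_{u'}&\text{if $h$ is negative}.\end{cases}$$
Paths and cycles are directed and simple. A cycle $C$ is *uniform* if all its arcs have the same sign $\sigma$. Its length is then $c(C)+\sigma\sum_{u\in C}\delta_u$.

Our games will require every cycle to have length at least one. We encode equations by short uniform cycles, and keep these far enough apart that the remaining cycles impose no constraint.

Given a ternary system $\Sigma$, we build $H(\Sigma)$ from the vertices $0,\dots,n$. For each equation $y_i+y_j+y_l=a$ and each sign $\sigma\in\{+1,-1\}$, add three wires and a triangle.

- **Wires.** Each of the three terms gets its own wire. The wire for $y_i$ has vertices $u_0=i$ and four new vertices $u_1,\dots,u_4$. Consecutive vertices $u_{r-1},u_r$ are joined by two opposite arcs, which form a *link*. For odd $r$, both arcs have sign $\sigma$, the arc towards $u_r$ has constant $1$, and the other has constant $0$. For even $r$, the sign is $-\sigma$ and the constants are exchanged.
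- **Triangle.** The three vertices $u_4$ are joined by a directed triangle of sign $\sigma$. Exactly $1-\sigma a$ of its arcs have constant $1$.

Finally, for each $i\ge1$ and each sign, join $0$ and $i$ by two opposite arcs with that sign and constant $1$. These arcs form the *bounding cycles* $C_i^\pm$.

For $y\in Q$, define $\delta^y$ by $\delta^y_i=y_i$, and by $\delta^y_{u_r}=(-1)^ry_i$ on every wire for $y_i$.

**Lemma 5.** *The signed digraph $H(\Sigma)$ has the following properties.*

*(i) If every uniform cycle has length at least $1$ under $\delta$, then $\delta=\delta^y$ for some $y\in Q$.*

*(ii) Under $\delta^y$ with $y\in Q$, links and triangles have length $1$, and $C_i^\pm$ has length $2\pm y_i$. Every other cycle has length at least $2$, and every path has length at least $-3$.*

*Proof.* (i) The links of a wire give
$$\sigma\delta_{u_0}\ge-\sigma\delta_{u_1}\ge\sigma\delta_{u_2}\ge-\sigma\delta_{u_3}\ge\sigma\delta_{u_4}.$$
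The triangle says that the three values $\sigma\delta_{u_4}$ sum to at least $\sigma a$. Hence $\sigma(\delta_i+\delta_j+\delta_l)\ge\sigma a$. Since this holds for both signs, all these inequalities are equalities. In particular $\delta_0=0$, and the bounding cycles give $|\delta_i|\le1$.

(ii) The lengths of links, triangles and bounding cycles follow from the formula for uniform cycles. We need three more facts.

- Along a wire for $y_i$, in either direction, the arc lengths alternate between $1+y_i$ and $-y_i$. So a full traversal has length $2$, and a partial one has length at least $-1$.
- The arcs of a triangle have lengths in $[-1,2]$ with sum $1$. So a path within a triangle has length at least $-1$.
- The arcs of bounding cycles have non-negative length.

Split a path into maximal pieces within wires, maximal pieces within triangles, and arcs of bounding cycles. A path cannot turn back inside a wire, so only its first and last pieces can be partial traversals. Let it have $f$ full traversals and $g$ triangle pieces. Any two triangle pieces are separated by a full traversal, so $g\le f+1$. Its length is at least $2f-g-2\ge-3$.

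A cycle made of arcs of bounding cycles has two vertices $0$ and $i$. It is $C_i^\pm$ or has length $2$. Any remaining cycle that is neither a link nor a triangle uses a wire and never turns back. Each full traversal has one end on a triangle, and each triangle piece has two ends. So $f=2g\ge2$, and the length is at least $2f-g\ge3$. ∎

## 4 The nucleolus of simple flow games

In this section we prove the following two theorems. Subsection 4.1 turns any signed digraph into a flow game, and Subsection 4.2 applies the construction to $H(\Sigma)$.

**Theorem 1.** *Let $R$ be non-empty and bounded. In $O(\kappa)$ time one can construct a simple flow game on an acyclic network with $O(\kappa)$ arcs, for which there is an affine bijection from $P_2(\epsilon_2)$ to $R$ that maps the nucleolus to the leximin point.*

**Theorem 2.** *For arbitrary $A$ and $b$, one can construct in $O(\kappa)$ time a simple flow game on an acyclic network with $O(\kappa)$ arcs, and a player $e$, such that*
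$$\eta(e)=\tfrac14\ \text{ if }R=\emptyset,\qquad \eta(e)\le\tfrac18\ \text{ if }R\ne\emptyset.$$

### 4.1 The network

Let $H=(U,J)$ be a signed digraph with $k=|U|$. For each $u\in U$, the network $D(H)$ has a *unit*. It consists of public arcs $(s,s_u)$ and $(t_u,t)$, and three internally disjoint *routes* of private arcs:
$$s_u\,p_u^1\,p_u^2\,p_u^3\,t_u,\qquad s_u\,q_u^1\,q_u^2\,q_u^3\,t_u,\qquad s_u\,w_u\,t_u.$$
We call the first two routes *rulers* and the third the *dial*. Each arc $h=(u,u')$ of $H$ becomes a public arc, namely
$$(w_u,\ q_{u'}^{2-c(h)})\ \text{ if $h$ is positive},\qquad (p_u^{2+c(h)},\ w_{u'})\ \text{ if $h$ is negative}.$$
These arcs lead from $p$-vertices to $w$-vertices, and from $w$-vertices to $q$-vertices. So $D(H)$ is acyclic, and its paths have at most ten arcs.

Let $\mathcal B$ be the family of coalitions that consist of one route from each unit. Only $k$ arcs leave $s$, so the members of $\mathcal B$ and all their supersets have value $k$. Put
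$$\hat e(x,S)=12\,e(x,S)+8k,$$
and define $Z$ as in Subsection 2.2.

For $\delta\in\mathbb R^U$, let $x^\delta$ be the allocation that pays $1/12$ to every ruler arc and
$$x^\delta(s_u,w_u)=\frac{2+\delta_u}{12},\qquad x^\delta(w_u,t_u)=\frac{2-\delta_u}{12}.$$

**Lemma 6.** *Condition (a) of Lemma 3 holds. Every point of $Z$ equals $x^\delta$ for some $\delta\in[-1,1]^U$.*

*Proof.* A uniformly random $B\in\mathcal B$ contains each private arc with probability $1/3$. For any allocation, the mean of $\hat e(x,B)$ is therefore $12(k/3-k)+8k=0$. This proves (a).

Let $x\in Z$. Changing the route in one unit shows that its three routes have equal payoff. Given a private arc $e$, choose $B\in\mathcal B$ avoiding it. Then
$$12x(e)=\hat e(x,B\cup\{e\})\ge1.\tag{1}$$
So each ruler receives at least $1/3$, and each unit receives at least $1$. As $x(N)=k$, equality holds throughout. Thus each ruler arc receives $1/12$, and each dial receives $4/12$ with at least $1/12$ on each arc. ∎

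**Lemma 7.** *The allocations $x^\delta$ have the following properties.*

*(i) For every uniform cycle $C$ of $H$, there is $S_C\notin\mathcal B$ with $\hat e(x^\delta,S_C)=\ell_\delta(C)$ for all $\delta$.*

*(ii) Suppose that $\delta\in[-1,1]^U$ gives every cycle length at least $1$ and every path length at least $-3$. Then $x^\delta\in Z$. Moreover, if $\hat e(x^\delta,S)<2$, then $S$ is a member of $\mathcal B$, or a member of $\mathcal B$ plus one arc, or there is a cycle $C$ with $\hat e(x^{\delta'},S)=\ell_{\delta'}(C)$ for all $\delta'$.*

*Proof.* As in [11], we express payoffs by potentials. Define
$$d(s_u)=0,\qquad d(p_u^r)=d(q_u^r)=r,\qquad d(w_u)=2+\delta_u,\qquad d(t_u)=4.$$
Along a private arc $e$, the potential rises by $12x^\delta(e)$. Along the public arc for $h\in J$, it falls by $\ell_\delta(h)$.

Let $f$ be an integral maximum flow for $S$, with value $|f|$. Let $F$ be the set of private arcs it uses, and let $J_f\subseteq J$ be the set of arcs of $H$ it uses. Summing along the paths of $f$ gives $12x^\delta(F)=4|f|+\ell_\delta(J_f)$. Hence
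$$\hat e(x^\delta,S)=12x^\delta(S\setminus F)+\ell_\delta(J_f)+8(k-|f|).\tag{2}$$

(i) In each unit on $C$, take the route segment from $s_u$ to the tail of the outgoing arc, and the route segment from the head of the incoming arc to $t_u$. Since $C$ is uniform, one segment lies on the dial and the other on a ruler. In every other unit take any route. The resulting coalition $S_C$ is not in $\mathcal B$. It carries a flow of value $k$ with $F=S_C$ and $J_f=C$, so (2) applies.

(ii) By flow conservation, the out-degree minus the in-degree of $u$ in $J_f$ equals $f(s,s_u)-f(t_u,t)$. This is at most $1$, and it can be positive only for the $k-|f|$ units with $f(t_u,t)=0$. So $J_f$ splits into cycles and at most $k-|f|$ paths.

The right side of (2) is thus a sum of three kinds of terms:

- a term of at least $1$ for each arc of $S\setminus F$;
- a term of at least $1$ for each cycle;
- $k-|f|$ terms of at least $8-3$.

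If the sum is below $2$, then $|f|=k$ and at most one term occurs. If $J_f=\emptyset$, then $F\in\mathcal B$ and $|S\setminus F|\le1$. Otherwise $S=F$ and $J_f$ is one cycle, and (2) holds with the same $f$ for every $\delta'$. Finally, the sum is below $1$ only if it has no terms, in which case $S\in\mathcal B$. So $x^\delta\in Z$. ∎

### 4.2 Proof of Theorems 1 and 2

**Lemma 8.** *Let $\Sigma$ be a ternary system with $Q\ne\emptyset$. For the game on $D(H(\Sigma))$,*
$$P_2(\epsilon_2)=\{x^{\delta^y}\mid y\in Q\},\qquad \eta=x^{\delta^{y^*}}.$$

*Proof.* Lemmas 6, 7(i) and 5(i) show that every point of $Z$ is $x^{\delta^y}$ for some $y\in Q$. Lemmas 5(ii) and 7(ii) give the converse. This identifies $Z$ with $Q$.

We apply Lemma 3. Condition (a) is Lemma 6. For (b), add one of the two dial arcs of unit $i$ to a member of $\mathcal B$ that avoids it, and use the equality in (1). For (c), take $x^*=x^{\delta^{y^*}}$ and consider the coalitions listed in Lemma 7(ii).

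- Members of $\mathcal B$ have constant excess on $Z$, and so do members of $\mathcal B$ plus a ruler arc.
- A member of $\mathcal B$ plus a dial arc has $\hat e=2\pm\delta_u^y$, and $\delta^y_u=\pm y_i$ for some $i$.
- A cycle of length below $2$ is a link, a triangle or a bounding cycle. Its length is identically $1$ or $2\pm y_i$.

Hence $\eta=x^*$.

It remains to show that $P_2(\epsilon_2)=Z$. Since $Z\ne\emptyset$ and (a) holds, the least core consists of the allocations with $\hat e\ge0$ for all coalitions, and the members of $\mathcal B$ are fixed. Every other fixed coalition has $\hat e\ge1$ on $Z$, hence on the whole least core. So $Z$ is exactly the set of least core allocations with $\hat e\ge1$ on the coalitions that are not fixed.

Let $e$ be a ruler arc and let $B\in\mathcal B$ avoid it. The coalition $B\cup\{e\}$ has $\hat e=1$ throughout $Z$. It is not fixed: starting in $Z$, a small transfer from $e$ to another arc of its ruler stays in the least core. So level $1$ is optimal in the second program. ∎

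*Proof of Theorem 1.* Apply Lemma 8 to the system $\Sigma_2$ of Lemma 4. ∎

*Proof of Theorem 2.* Apply Lemma 8 to $\Sigma_1$, and let $e$ be the first dial arc of the unit for $\omega$. Then $\eta(e)=(2+\omega)/12$, evaluated at the center. The claim follows from Lemma 4(i). ∎

**Corollary 1.** *Suppose that the nucleolus of a simple flow game with $m$ arcs can be approximated, with additive error below $1/16$ in each coordinate, in time $T(m)$ for a non-decreasing $T$. Then the feasibility of every linear program of size $\kappa$ can be decided in time $T(O(\kappa))+O(\kappa)$. Moreover, distinguishing $\eta(e)\ge1/4$ from $\eta(e)\le1/8$ is P-complete under logarithmic-space reductions.*

*Proof.* The first claim follows from Theorem 2. Linear feasibility is P-hard [6], and the nucleolus is computable in polynomial time [11]. ∎

The exact nucleolus also solves the program. When $R\neq\emptyset$, the center of $Q(\Sigma_1)$ has $\tau\ge\xi_0>0$, so $z/\tau\in R$. In contrast, a least core allocation of these games is immediate. By (2), the choice $\delta=0$ always gives one.

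### 4.3 A quadratic lower bound

The same network reads off the length of a shortest cycle.

**Theorem 3.** *Let $G$ be a loopless digraph of finite girth $g$. Make all its arcs positive with constant $0$. Then the nucleolus of the game on $D(G)$ satisfies*
$$\max_u\eta(s_u,w_u)=\frac16+\frac1{6(g+1)}.$$

*Proof.* Let $\gamma=2/(g+1)$ and $\delta\equiv\gamma$. Paths have non-negative length, and cycles have length at least $g\gamma=2-\gamma\ge1$. So $x^\delta\in Z$ by Lemma 7(ii). By Lemmas 3 and 6, $\eta=x^{\delta'}$ for some $\delta'$.

By Lemma 7(ii), the coalitions with $\hat e(x^\delta,S)<2-\gamma$ are the members of $\mathcal B$, possibly with one added ruler arc. Their excesses are the same at $\eta$. By Lemma 1, all other coalitions have $\hat e\ge2-\gamma$ at $\eta$. The dial arcs then give $\delta'_u\le\gamma$ for all $u$. For a shortest cycle $C$, the coalition $S_C$ gives $\sum_{u\in C}\delta'_u\ge g\gamma$. Hence $\max_u\delta_u'=\gamma$. ∎

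The $k$-Cycle Hypothesis asserts that for every $\zeta>0$ there is a $k$ for which directed $k$-cycles cannot be detected in $O(m^{2-\zeta})$ time. It implies that directed girth has no $O(m^{2-\zeta})$-time algorithm for any $\zeta>0$ [2]. By Theorem 3, it implies the same for the nucleolus of simple flow games.

## 5 Permutation games and bipartite 2-matching games

We now show that an empty core is not needed once bounded weights are allowed.

**Theorem 4.** *Linear feasibility reduces, in linear time and in logarithmic space, to approximating each coordinate of the nucleolus within $1/3$ in each of the following classes:*

*(i) permutation games with weights in $\{0,11,12\}$;*

*(ii) 2-matching games on simple bipartite graphs with weights in $\{11,12,24\}$.*

*The constructed games have non-empty cores.*

*Proof.* Let $\Sigma=\Sigma_1$ and $H=H(\Sigma)$. Form a digraph $G$ with vertices $u^+,u^-$ for each $u\in U$. The *inner* arcs $(u^+,u^-)$ and $(u^-,u^+)$ have weight $12$. An arc $h=(u,u')$ of sign $\sigma$ gives the arc $(u^\sigma,u'^\sigma)$ of weight $12-c(h)$. No loops or parallel arcs arise.

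In the permutation game, the players are the vertices of $G$, and pairs that are not arcs have weight $0$. Put $X(p)=\{p\}$ and $W=12$.

In the 2-matching game, each vertex $p$ gives two players $X(p)=\{p_{\rm in},p_{\rm out}\}$, joined by a *heavy* edge of weight $24$. Each arc $(p,p')$ gives a *light* edge $p_{\rm out}p'_{\rm in}$ of the same weight. Put $W=36$.

In both games, a *unit* is a set $X(u^+)\cup X(u^-)$. Let $\mathcal B$ consist of the unions of units, and let $\hat e=e$.

*Step 1: allocations.* Given $\delta$, define
$$\alpha(u^+)=6+\delta_u,\qquad\beta(u^-)=6-\delta_u,\qquad\alpha(u^-)=\beta(u^+)=6.$$
For an arc $(p,p')$ of $G$, the quantity $\alpha(p)+\beta(p')-w(p,p')$ is $0$ if the arc is inner, and is $\ell_\delta(h)$ if the arc comes from $h$.

In the permutation game let $x^\delta(p)=\alpha(p)+\beta(p)$. In the 2-matching game let $x^\delta(p_{\rm out})=12+\alpha(p)$ and $x^\delta(p_{\rm in})=12+\beta(p)$. In both cases $x^\delta(X(u^\pm))=W\pm\delta_u$.

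*Step 2: excesses.* Let $\delta=\delta^y$ with $y\in Q$, so that $\alpha$ and $\beta$ take values in $[5,7]$. Fix a coalition $S$ and an optimal solution $M$ for it. Let $J_M$ be the set of arcs of $H$ used by $M$. We claim that there are $r\ge0$ *defects* such that $e(x^\delta,S)$ equals $\ell_\delta(J_M)$ plus at least $5$ per defect, and $J_M$ splits into cycles and at most $r$ paths.

In the permutation game, a defect is a pair $(p,\pi(p))$ that is not an arc. It contributes $\alpha(p)+\beta(\pi(p))\ge10$. The arcs of $J_M$ and the defects together have equal in-degree and out-degree at every unit. This proves the claim.

In the 2-matching game, consider a player of $S$ with payoff $12+\gamma$ that meets $i$ heavy and $j$ light edges of $M$. Beyond the total $\ell_\delta(J_M)$, it contributes
$$12(1-i)+\gamma(1-j)$$
to the excess. This is zero when $i=j=1$. In all other cases with $i\le1$ and $i+j\le2$ it is at least $5$, and we call the player a defect.

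If the heavy edge at $p$ is used, both players of $X(p)$ have $j\le1$, and a player with $j=0$ is a defect. If it is not used, every player of $X(p)\cap S$ is a defect and has $j\le2$. So the in-degree and out-degree of $p$ in the used arcs differ by at most twice the number of defects in $X(p)$. The absolute imbalances of $J_M$ therefore sum to at most $2r$, which proves the claim.

By Lemma 5(ii), $e(x^\delta,S)$ is at least $2r$ plus the lengths of the cycles, and each cycle has length at least $1$. So no excess is negative. For $S\in\mathcal B$, the inner arcs (with the heavy edges, in the 2-matching game) attain $x^\delta(S)$. Hence $v(S)=x^\delta(S)$ on $\mathcal B$, and $x^\delta$ is a core allocation.

If $e(x^\delta,S)<2$, then $r=0$ and $S$ is a union of sets $X(p)$. Either $J_M=\emptyset$ and $S\in\mathcal B$, or $J_M$ is a single cycle $C$ and $e(x^{\delta'},S)=\ell_{\delta'}(C)$ for all $\delta'$. In particular $x^\delta\in Z$.

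*Step 3: the nucleolus.* For any allocation, the excesses of the units sum to zero. This gives condition (a) of Lemma 3.

For $x\in Z$, put $\delta_u(x)=x(X(u^+))-W$. Then $x$ and $x^{\delta(x)}$ give the same payoff to each set $X(p)$. For a uniform cycle $C$ of sign $\sigma$, let $S_C=\bigcup_{u\in C}X(u^\sigma)$, which is not in $\mathcal B$. Using $C$ as a solution for $S_C$ gives
$$1\le e(x,S_C)\le\ell_{\delta(x)}(C).$$
By Lemma 5(i), $\delta(x)=\delta^{y(x)}$ for some $y(x)\in Q$.

For a bounding cycle $C$, this solution uses every arc or edge inside $S_C$, so it is optimal and $e(x,S_C)=\ell_{\delta(x)}(C)$. This gives (b). Condition (c) holds for $x^*=x^{\delta^{y^*}}$ by Step 2 and Lemma 5(ii).

Lemma 3 now yields $\eta(X(i^+))=W+y_i^*$. For the variable $\omega$, this is $W+1$ if $R=\emptyset$ and at most $W-1/2$ otherwise. Since $X(i^+)$ has at most two players, accuracy $1/3$ separates the two cases. ∎

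## 6 Conclusion

The least core of a simple flow game with public arcs is governed by vertex potentials, but the next step towards the nucleolus can produce any rational polytope. As a result, even a coarse approximation of the nucleolus solves general linear programs with only linear overhead. The same holds for permutation games and bipartite 2-matching games.

Two questions remain. Our networks are not planar in general, and the complexity of the planar case is open. Also, all payoffs in the nucleolus of a simple flow game lie in $[0,1]$, so additive error $1/2$ is trivial. It would be interesting to know whether every smaller constant error is as hard as linear programming.
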